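\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{A hyperball law for the Jeffreys prior of sigmoidal networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeffreys prior samples from trained sigmoidal decoders have been observed to form a nearly round cloud with the data on its outside. We derive this geometry from the architecture. For a layer with $N$ inputs, $n$ units and any generic weights, the leading $k$ principal components carry at most a fraction $k/N+o(1)$ of the variance when $\ln n\ll N\ll n$. This is their share in a round $N$-ball, and the constant is optimal. Under a mild condition on the first layer, the law survives any fixed number of wide random layers. For deep decoders with arbitrary weights we exclude a hyper-ribbon in terms of the distortion of the later layers. We also show that, for bounded biases, the samples lie near the boundary of the manifold and appear interior only in projection.
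\end{abstract}

\maketitle

\section{Sloppy Models}

A trained decoder turns a few neural outputs into an image, and the images it can produce form its model manifold. In many sciences such manifolds are hyper-ribbons, with widths that fall geometrically from one direction to the next \cite{ribbon}. This has been proved for models that are uniformly analytic in their experimental conditions \cite{quinn}, and analyzed for the training trajectories of linear networks \cite{mao}. Hayden, Alemi, Ginsparg and Sethna \cite{hags} found an exception. They sampled MNIST decoders with the Jeffreys prior and saw a hyperball, whose widths fell by only a factor $1.03$ per direction in 30 dimensions. In their projections the digits lay on the outside and the samples in the interior. They left open whether the network or the prior is responsible.

Later work showed in examples that the Jeffreys prior can be badly biased in sloppy models, and developed priors that favor boundaries \cite{mattingly,abbott}. The closest rigorous work concerns logistic regression, which is a single sigmoidal layer. With $n$ observations and $N$ parameters, Dowty \cite{dowty} proved that the Jeffreys volume lies between $\pi^N$ and $\pi^N\binom nN$. For generic designs his inequalities raise the lower bound to $\pi^N\binom nN^{1/2}$. Chardon, Pathak and Zhivotovskiy \cite{chardon} recently bounded the related Shtarkov sum sharply. These results measure total size. We know of no earlier theorem giving the shape of the sampled cloud.

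Here we prove bounds on that shape which hold uniformly over the weights of the first decoder layer. We first determine the volume of that layer to within a factor $en$, closing an exponential gap. We then bound how much of the volume can lie in any region. Together these give the hyperball, the position of the samples and their avoidance of the data (Section~\ref{sec:results}).

\section{Deep Networks}

The logistic sigmoid is an affine rescaling of $\tanh$, so we write the decoder as
\begin{equation}
h=\tanh x,\qquad x=W\theta+b,\qquad y=f(\theta)=g(h).
\end{equation}
The top layer $\theta\in\R^N$ is linear, as in the two 30-dimensional networks of Ref.~\cite{hags}. The first decoder layer has $n$ units, with weight rows $w_j$, and $g$ stands for all later layers. Throughout, $2\le N\le n/2$, the bias $b$ is arbitrary, and $W$ is \emph{generic}: any $N$ of its rows are linearly independent. This excludes only a null set. We put
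\begin{equation}
v=n/N,\qquad K=8n\sqrt N,\qquad \gamma_j=1-h_j^2,\qquad G=\sum_j\gamma_j .
\end{equation}
Thus $G$ counts the unsaturated units. The boundary $\partial\M$ of the manifold $\M=f(\R^N)$ is the set of limit points of $f(\theta)$ as $|\theta|\to\infty$.

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of the covariance of the sampled images. We describe the shape of the cloud by
\begin{equation}
T_k^2=\sum_{j>k}\lambda_j,\qquad F_k=1-\frac{T_k^2}{T_0^2},\qquad \eta_k=\Big(\frac{T_0}{T_k}\Big)^{1/k}.
\end{equation}
Here $T_k$ is the rms distance to the best $k$-dimensional affine subspace, and $F_k$ is the share of variance in that subspace. An ideal hyper-ribbon whose widths fall by a constant factor $\eta$ has $\eta_k=\eta$. A round $N$-ball has $F_k=k/N$.

We treat three kinds of network. In a \emph{single layer}, $y=h$. In a \emph{general deep decoder}, $g$ is any $C^1$ map on $[-1,1]^n$ with
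\begin{equation}\label{eq:kappa}
\ell_-|h-h'|\le|g(h)-g(h')|\le\ell_+|h-h'|,
\end{equation}
and $\kappa=\ell_+/\ell_-$ is its distortion. For the widths 250-500-1000-784 of Ref.~\cite{hags}, $\kappa$ is finite for almost all weights. Indeed, the expanding layers are embeddings, and a generic linear map into more than $2\times250$ dimensions embeds a compact 250-dimensional manifold.

In a \emph{wide deep decoder}, the later layers are infinitely wide and have Gaussian weights \cite{neal,poole}. Explicitly, $g_1=h/\sqrt n$ and
\begin{equation}
g_{l+1}=\tanh\big(\sigma_wX_l(g_l)+\sigma_bZ_l\big),\qquad \sigma_w>0 .
\end{equation}
Here $X_l(a)$ is a centered Gaussian process, linear in $a$, with variance $|a|^2$, and $Z_l$ is an independent standard normal. Each $g_{l+1}$ is regarded as a vector in $L^2$.

For some asymptotic statements we ask that a sequence of first layers be \emph{spread}, meaning that large inputs saturate most units:
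\begin{equation}
\lim_{t\to\infty}\ \limsup_{n\to\infty}\ \sup_{|W\theta|\ge t\sqrt n}G/n=0 .
\end{equation}
For example, this holds almost surely for standard Gaussian $W$ with independent i.i.d.\ biases when $N/n\to0$. The slabs $|w\cdot\theta+b|\le C$ have probability at most $C/|\theta|$ and VC dimension $O(N)$. Their empirical frequencies therefore converge uniformly, while eventually $\|W\|\le2\sqrt n$ \cite{vershynin}.

\section{Jeffreys Prior}

For the least-squares metric, the Jeffreys prior has density proportional to $\sqrt{\det J^TJ}$, where $J$ is the Jacobian of the decoder. For a single layer the Cauchy--Binet formula gives
\begin{equation}
\rho=\sqrt{\det J^TJ}=\Big(\sum_{|S|=N}a_S^2\Big)^{1/2},\qquad a_S=|\det W_S|\prod_{i\in S}\gamma_i ,
\end{equation}
where $W_S$ consists of the rows in $S$. Let $V=\int\rho\,d\theta$ and $d\mu=\rho\,d\theta/V$. The function $a_S$ is the Jacobian of the bijection $\theta\mapsto h_S\in(-1,1)^N$, so $\int a_S\,d\theta=2^N$. Since $\rho\le\sum_Sa_S$, we have the upper half of
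\begin{equation}\label{eq:vol}
\frac{2^N}{eN}\binom n{N-1}\le V\le2^N\binom nN .
\end{equation}
That half is Dowty's argument \cite{dowty}.

For the lower half we find disjoint pieces of $\M$ next to its boundary. Take a set $S$ of $N-1$ units and one of the two unit vectors $u$ with $W_Su=0$. By genericity $s_j=\operatorname{sgn}(w_j\cdot u)\ne0$ for $j\notin S$. Put $m(h)=\max_{j\notin S}(1-s_jh_j)$ and $r=1/N$. Consider the piece of $\M$ on which $|h_i|<1-r$ for $i\in S$ and $m(h)<r$. Any point of the piece determines $S$ and $u$, so the $2\binom n{N-1}$ pieces are disjoint.

Along a line in the direction $u$, the vector $h_S$ is constant and $m$ runs continuously from $2$ to $0$. Every value of $h_S$ occurs on some such line. Hence the 1-Lipschitz map $h\mapsto(h_S,m)$ sends the piece onto $(-1+r,1-r)^{N-1}\times(0,r)$. Such maps do not increase $N$-dimensional volume, so the piece has volume at least $2^{N-1}r(1-r)^{N-1}\ge2^{N-1}/(eN)$. This proves Eq.~\eqref{eq:vol}.

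The two sides of Eq.~\eqref{eq:vol} differ by at most a factor $en$. Set $z=N/(n-N)$. The standard estimate $\binom nN\ge z^{-N}(1+z)^n/\sqrt{8N}$ \cite{ms} gives
\begin{equation}\label{eq:norm}
V\ge\frac{(2/z)^N(1+z)^n}{K}\ge\frac{(2\sqrt e\,v)^N}{K}.
\end{equation}

We next bound weighted volumes from above. For any $\zeta>0$ and any Lipschitz functions $\phi_j$ on $[-1,1]$,
\begin{equation}\label{eq:master}
\int e^{\sum_j\phi_j(h_j)}\rho\,d\theta\le\Big(\frac2\zeta\Big)^N\prod_{j=1}^n\Lambda_\zeta(\phi_j),
\end{equation}
where
\begin{equation}
\Lambda_\zeta(\phi)=\frac{e^{\phi(-1)}+e^{\phi(1)}}2+\frac12\int_{-1}^1e^{\phi}\sqrt{\zeta^2+\phi'^2}\,ds .
\end{equation}
The proof adapts two ideas from the theory of hyperplane arrangements. One is random sampling of the constraints of a linear program \cite{cs,clarkson}. The other is reversal of the objective, as in proofs of the upper bound theorem \cite{seidel,ww}. What is new is a choice of random constraints that handles arbitrary $\phi_j$ and unsaturated units.

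Define
\begin{equation}
p_j=\frac{e^{\phi_j}}{\Lambda_\zeta(\phi_j)},\qquad
\alpha_j^\pm=\frac{p_j}2\Big(\sqrt{\zeta^2+\phi_j'^2}\pm\phi_j'\Big).
\end{equation}
Then $\alpha_j^+-\alpha_j^-=p_j'$ and $\sqrt{\alpha_j^+\alpha_j^-}=\zeta p_j/2$. Let $L_j$ have density $\alpha_j^+$ on $(-1,1)$ and an atom $p_j(-1)$ at $-1$. Let $U_j$ have density $\alpha_j^-$ and an atom $p_j(1)$ at $1$. The definition of $\Lambda_\zeta$ makes both total masses equal to one. The two distribution functions differ by $p_j>0$, so the quantile coupling has $L_j\le U_j$ and
\begin{equation}
\Pr(L_j<s<U_j)=p_j(s),\qquad -1<s<1 .
\end{equation}
Draw these intervals independently for different $j$.

Fix a vector $c$ outside the span of any $N-1$ rows. For each $S$ of size $N$, write $c=\sum_{i\in S}c_i^Sw_i$, where every coefficient is nonzero. Let $E_S$ be the event that some $\theta_S\in\R^N$ satisfies $h_i=L_i$ when $c_i^S>0$, $h_i=U_i$ when $c_i^S<0$, and $L_j<h_j<U_j$ for $j\notin S$. On $E_S$, any $\theta$ obeying all the constraints $L_j\le h_j\le U_j$ has
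\begin{equation}
c\cdot(\theta-\theta_S)=\sum_{i\in S}c_i^S\,[x_i(\theta)-x_i(\theta_S)]\ge0 ,
\end{equation}
with equality only at $\theta_S$. So $\theta_S$ is the unique minimizer of $c\cdot\theta$, and $S$ is its set of active constraints. The events $E_S$ are therefore disjoint. Changing variables from $h_S$ to $\theta$ gives
\begin{equation}
1\ge\sum_S\Pr(E_S)=\sum_S\int a_S\prod_{i\in S}\alpha_i^{\operatorname{sgn}c_i^S}(h_i)\prod_{j\notin S}p_j(h_j)\,d\theta .
\end{equation}
Replacing $c$ by $-c$ reverses every sign. We average the two inequalities and bound the arithmetic mean below by the geometric mean. The outcome is $1\ge(\zeta/2)^N\int\prod_jp_j(h_j)\sum_Sa_S\,d\theta$, which implies Eq.~\eqref{eq:master}.

\section{Results}\label{sec:results}

We begin with one layer, where nothing beyond genericity is assumed.

\begin{result}\label{r1}
For every generic $W$ and every $b$, the Jeffreys prior of a single layer satisfies
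\begin{align}
\E\,e^{\tau\cdot h}&\le Ke^{v|\tau|^2/2} &&(\tau\in\R^n),\label{eq:gauss}\\
\E\,e^{(G-N)_+/5v}&\le K,\label{eq:sat}\\
\mu\big(\|h-d\|_1\le\epsilon n\big)&\le K(2e\epsilon)^{N/2} &&(d\in[-1,1]^n,\ \epsilon>0).\label{eq:ball}
\end{align}
Whenever the denominator is positive,
\begin{equation}\label{eq:law}
F_k\le\frac{\big(\sqrt k+\sqrt{2\ln K}\big)^2}{N-N^2/n-7\ln K}.
\end{equation}
In particular, $F_k\le k/N+o(1)$ uniformly in $k$, $W$ and $b$ when $\ln n\ll N\ll n$.
\end{result}

To prove Eq.~\eqref{eq:gauss}, take $\phi_j(s)=\tau_js$ and $\zeta=z$. For scalar $\tau$,
\begin{equation}
\Lambda_z=\cosh\tau+\frac{\sinh\tau}\tau\sqrt{z^2+\tau^2}\le e^{\tau^2/2}\Big(1+z+\frac{\tau^2}{2z}\Big)\le(1+z)e^{v\tau^2/2},
\end{equation}
since $1+1/z=v$. Now divide Eq.~\eqref{eq:master} by Eq.~\eqref{eq:norm}.

For Eq.~\eqref{eq:ball}, take $\phi_j(s)=-\tau|s-d_j|$ with $\tau>0$. At $\zeta=0$ direct integration gives $\Lambda=1$, so in general $\Lambda_\zeta\le1+\zeta^2/2\tau$. The ball therefore has volume at most $(2/\zeta)^N\exp(n\zeta^2/2\tau+\tau\epsilon n)$. With $\tau=1/(2\epsilon v)$ and $\zeta^2=\tau/v$ this equals $(2ev)^N(2\epsilon)^{N/2}$. Division by Eq.~\eqref{eq:norm} gives the claim.

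For Eq.~\eqref{eq:sat}, let $Q$ be a set of $N+m$ units and put $d_Q=\sqrt{\det W_Q^TW_Q}$. The Cauchy--Schwarz inequality gives $\sum_{S\subset Q}|\det W_S|\,a_S\le d_Q\rho$, and hence
\begin{equation}\label{eq:Q}
\sum_{S\subset Q}\frac{a_S^2}\rho\prod_{j\in Q\setminus S}\gamma_j\le d_Q\prod_{j\in Q}\gamma_j .
\end{equation}
The integral of the right side over $\theta$ is the integral of $\prod_{j\in Q}\operatorname{sech}^2(b_j+\xi_j)$ over $\xi$ in the column space $H$ of $W_Q$. We estimate it as one does sections of cubes and marginals of product measures \cite{ball,lpp}. The Brascamp--Lieb inequality in Ball's form \cite{ball} states that, for unit vectors $u_j$ with $\sum_jc_ju_ju_j^T=I_H$ and nonnegative functions $f_j$,
\begin{equation}
\int_H\prod_jf_j(\xi\cdot u_j)^{c_j}\,d\xi\le\prod_j\Big(\int f_j\Big)^{c_j}.
\end{equation}
Let $\sqrt{c_j}\,u_j$ be the projection of the $j$th coordinate vector onto $H$. Then $0<c_j\le1$ and $\sum_jc_j=N$. Take $f_j(t)=\operatorname{sech}^{2/c_j}(b_j+\sqrt{c_j}\,t)$, whose integral is at most $2/\sqrt{c_j}$. Because $-c\ln c\le1-c$, our integral is at most $2^N\prod_jc_j^{-c_j/2}\le2^Ne^{m/2}$.

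Now multiply Eq.~\eqref{eq:Q} by $t^m$ with $t=1/4v$, and sum over $Q$. Using $\binom n{N+m}\le v^m\binom nN$,
\begin{equation}
\int\sum_S\frac{a_S^2}\rho\prod_{j\notin S}(1+t\gamma_j)\,d\theta\le2^N\binom nN\sum_{m\ge0}\Big(\frac{\sqrt e}4\Big)^m\le2enV .
\end{equation}
Each product is at least $(1+t)^{(G-N)_+}$. Also $\ln(1+t)\ge1/5v$, $\sum_Sa_S^2/\rho=\rho$ and $2en\le K$. This proves Eq.~\eqref{eq:sat}.

It remains to find the spectrum. Let $P$ be an orthogonal projection of rank $k$, and let $0<s<1$. Averaging Eq.~\eqref{eq:gauss} over a centered Gaussian $\tau$ of covariance $sP/v$ gives $\E\,e^{s|Ph|^2/2v}\le K(1-s)^{-k/2}$. For later use, let $\nu$ be any distribution with relative entropy $\Delta$ with respect to $\mu$. The Gibbs inequality $\E_\nu\Phi\le\Delta+\ln\E_\mu e^\Phi$, together with $-\ln(1-s)\le s/(1-s)$, gives
\begin{equation}\label{eq:proj}
\frac{\E_\nu|Ph|^2}v\le\inf_s\Big[\frac k{1-s}+\frac{2(\ln K+\Delta)}s\Big]=\Big(\sqrt k+\sqrt{2(\ln K+\Delta)}\Big)^2 .
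\end{equation}
Jensen's inequality applied to Eqs.~\eqref{eq:gauss} and \eqref{eq:sat} gives
\begin{equation}\label{eq:means}
|\E h|^2\le2v\ln K,\qquad \E G\le N+5v\ln K .
\end{equation}
Thus $T_0^2=n-\E G-|\E h|^2\ge n-N-7v\ln K$. Equation~\eqref{eq:proj} with $\nu=\mu$ now yields Eq.~\eqref{eq:law}, which completes the proof.

The same estimates locate the samples. For $\theta\ne0$, let $h^\infty=\lim_{t\to\infty}h(t\theta)$, a point of $\partial\M$. If $w_j\cdot\theta=0$ then $h_j^\infty=h_j$. Otherwise $h_j^\infty=\pm1$ and $(h_j^\infty-h_j)^2=\gamma_j\exp(-2h_j^\infty x_j)$, with $h_j^\infty x_j\ge-|b_j|$. Hence
\begin{equation}\label{eq:bdry}
\operatorname{dist}(h,\partial\M)^2\le e^{2\|b\|_\infty}G .
\end{equation}
Any strongly saturated reconstruction is thus near the boundary. So is a typical Jeffreys sample: for bounded biases and $\ln n\ll N\ll n$, Eq.~\eqref{eq:means} puts it within $o(\sqrt n)$ of $\partial\M$.

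Although such a sample has norm $(1-o(1))\sqrt n$, Eq.~\eqref{eq:proj} shows that its projection onto any plane has rms length only $O(\sqrt{n\ln n/N})$. A data set that keeps a fixed fraction of its mean square in that plane has projected radius of order $\sqrt n$. It will appear to lie outside the samples, even though both lie at the boundary.

We turn to deep decoders with arbitrary later weights.

\begin{result}\label{r2}
Let $g$ satisfy Eq.~\eqref{eq:kappa}, let $R=\ell_+\sqrt n$, and let $\nu$ be the Jeffreys prior of $f$. For every image $d$, all $r,t>0$ and every $k\le N/4$,
\begin{gather}
\nu\big(|y-d|\le r\big)\le K\big(11\kappa^3r/R\big)^{N/2},\label{eq:dball}\\
R\ge T_0\ge T_k\ge\frac R{2000\,\kappa^6(2K)^{4/N}},\label{eq:dwidth}\\
\nu\big(|W\theta|\le t\sqrt n\big)\le K\big(2\kappa^2t^2/v\big)^{N/2}.\label{eq:far}
\end{gather}
In particular, $\ln\eta_{\lfloor N/4\rfloor}=O\big((1+\ln\kappa)/N\big)$ whenever $N\ge\max(4,\ln n)$.
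\end{result}

The volume element of $f$ lies between $\ell_-^N\rho$ and $\ell_+^N\rho$, so $\nu\le\kappa^N\mu$. The hidden vectors with $|g(h)-d|\le r$ form a set of diameter at most $2r/\ell_-$. This set lies in a ball of Eq.~\eqref{eq:ball} with $\epsilon=2\kappa r/R$, which gives Eq.~\eqref{eq:dball}.

All images lie within $R$ of $g(0)$, so $T_0\le R$. Let $T>0$ satisfy $T_k\le T\le R$. With probability at least $3/4$, a sample is within $2T$ of the best $k$-dimensional affine subspace. The projection of $\M$ onto that subspace is covered by $(3R/T)^k$ balls of radius $T$. The balls with the same centers and radius $\sqrt5\,T$ therefore hold $3/4$ of the prior. By Eq.~\eqref{eq:dball},
\begin{equation}
\frac34\le\Big(\frac{3R}T\Big)^{N/4}K\Big(\frac{25\kappa^3T}R\Big)^{N/2}=K\Big(\frac{1875\kappa^6T}R\Big)^{N/4},
\end{equation}
and Eq.~\eqref{eq:dwidth} follows.

Finally, $\rho\le\sqrt{\det W^TW}$. The region $|W\theta|\le t\sqrt n$ thus contributes to $V$ at most the volume of an $N$-ball of radius $t\sqrt n$, which is below $(2\pi et^2v)^{N/2}$. Dividing by Eq.~\eqref{eq:norm} and multiplying by $\kappa^N$ gives Eq.~\eqref{eq:far}.

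Equation~\eqref{eq:far} drives the samples far out in parameter space, as was seen for the linear top layers of Ref.~\cite{hags}. Suppose that $\kappa$ and $\|b\|_\infty$ are bounded, the first layer is spread, and $\ln n\ll N\ll n$. Then Eq.~\eqref{eq:far} forces $G/n\to0$ in probability. By Eqs.~\eqref{eq:bdry} and \eqref{eq:dwidth}, $\operatorname{dist}(y,\partial\M)/T_0\to0$ in probability as well. The samples of a deep decoder therefore also approach the boundary.

Some dependence on $\kappa$ is unavoidable. For a fixed first layer, the map $g(h)=(h_1,h_2/\kappa,\dots,h_n/\kappa)$ has $T_1\le\sqrt n/\kappa$, while $T_0$ stays bounded away from zero as $\kappa\to\infty$.

Two further results are proved in the Appendix. The first shows that depth by itself does not degrade the sharp law.

\begin{result}\label{r3}
Let the first layer be generic and spread, with $\ln n\ll N\ll n$. For a wide deep decoder of any fixed depth and any fixed $\sigma_w,\sigma_b$, the Jeffreys prior has $F_k\le k/N+o(1)$ uniformly in $k$.
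\end{result}

The second removes all error terms in the limit of high gain, and shows that the constant in $k/N$ cannot be lowered.

\begin{result}\label{r4}
Suppose also that any $N+1$ of the vectors $(w_j,b_j)$ are independent. As $\beta\to\infty$, the Jeffreys distribution of $h=\tanh\beta(W\theta+b)$ converges weakly, and its limit satisfies
\begin{equation}
F_k\le k/N\quad\text{for every }k .
\end{equation}
For $(w_j,b_j)=(1,j,\dots,j^N)$ and $k<n$, the limit also satisfies
\begin{equation}\label{eq:sharp}
\lambda_k\ge\frac{n-N}{N+1}\Big(1-\frac{2(k+1)^2}{N+2}\Big).
\end{equation}
In this example $F_k=(1-o(1))k/N$ when $k^2\ll N\ll n$.
\end{result}

\section{Discussion}

A flat spectrum might suggest that training has taught a network to use its neurons evenly. For a single layer that inference fails, since Result~\ref{r1} holds for trained, random and arbitrarily ill-conditioned generic weights alike. Even the Vandermonde matrix of polynomial fitting, a standard sloppy model, obeys the law once it is passed through a sigmoid. This does not conflict with Ref.~\cite{quinn}, whose analyticity bound must be uniform in $\theta$. The Jeffreys prior is concentrated at large $\theta$, where such bounds break down.

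For these networks we can also answer the closing question of Ref.~\cite{hags}: the prior misses the data however the weights are chosen. By Eq.~\eqref{eq:ball}, a single layer puts mass at most $MK(2e\epsilon)^{N/2}$ near any $M$ images. Take $N=30$, $n=784$ and $M=50000$. The images within one percent mean absolute pixel error of some training image ($\epsilon=0.02$) then have total probability below $10^{-5}$. By Eq.~\eqref{eq:dball}, later layers can evade this exponential smallness only through large distortion.

Our results support the emphasis on boundaries in Refs.~\cite{hags,topology}, but they change the reading of the projections. By genericity, at most $N-1$ of the $x_j$ stay bounded along a divergent sequence, so $\partial\M$ has dimension at most $N-1$. Under the conditions stated above, this smaller set approximates almost every Jeffreys sample. The samples differ from the data in which part of the boundary they occupy.

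The proofs of Eqs.~\eqref{eq:vol} and \eqref{eq:master} apply to any smooth activation with positive derivative and range $(-1,1)$. The Bernoulli Fisher metric is Euclidean in such a coordinate, rescaled to an interval of length $\pi$ \cite{dowty}. Every generic logistic regression therefore has Jeffreys volume between $\pi^N\binom n{N-1}/(eN)$ and $\pi^N\binom nN$. For large $N$, its logarithm has twice the binomial term used in Dowty's approximate selection criterion.

Several limits should be kept in mind. We bound how concentrated the variance can be; we do not claim that $\M$ is a geometric ball. At $N=30$ the logarithms make Eq.~\eqref{eq:law} uninformative, and Eq.~\eqref{eq:dwidth} is numerically weak. The high-gain bound does apply at that size and gives $\eta_{15}\le2^{1/30}\approx1.023$, but we have not derived the measured factor $1.03$ for the particular trained networks. Bounded top layers, such as that of the single-digit network in Ref.~\cite{hags}, are not covered. It remains open which finite trained deep decoders obey the sharp law.

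\appendix*
\section{Additional Results}

\emph{Proof of Result~\ref{r3}.} The inner product of $g(h)$ and $g(h')$ depends only on $|h|^2/n$, $|h'|^2/n$ and $h\cdot h'/n$. With $q=|h|^2/n$, the metric induced by $g$ is therefore $A(q)/n$ perpendicular to $h$ and $B(q)/n$ along $h$. The functions $A$ and $B$ are continuous on $[0,1]$ and independent of $n$. They are positive because every layer has an injective derivative. On any $N$-plane the Gram determinant is $n^{-N}A^{N-1}$ times a convex combination of $A$ and $B$. Hence the Jeffreys prior is
\begin{equation}
d\nu=\frac{\mathcal J\,d\mu}{\E_\mu\mathcal J},\qquad \ln\mathcal J=\frac N2\ln A(q)+O(1).
\end{equation}

In particular $\nu\le e^{O(N)}\mu$. Equation~\eqref{eq:far} for $\mu$, together with the spread condition, gives $q=1-G/n\to1$ in probability under both $\mu$ and $\nu$. By Jensen's inequality, the relative entropy obeys
\begin{equation}
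\Delta\le\E_\nu\ln\mathcal J-\E_\mu\ln\mathcal J=o(N).
\end{equation}
Write $u=h/|h|$, and let $\Sigma_k$ denote the sum of the $k$ largest eigenvalues. Equation~\eqref{eq:proj} now gives
\begin{equation}\label{eq:u}
\Sigma_k(\E_\nu uu^T)\le k/N+o(1).
\end{equation}

The output is bounded and is Lipschitz in $h/\sqrt n$, uniformly in $n$. Replacing $h$ by $\sqrt n\,u$ thus changes its covariance by $o(1)$ in trace norm. On this sphere, expansion of each layer in Hermite polynomials gives the kernel $\sum_{p\ge0}c_p(u\cdot u')^p$ \cite{daniely}. The $c_p$ are nonnegative and independent of $n$, and $c_*=\sum_{p\ge1}c_p$ is positive and finite.

The constant term does not affect the covariance, which is dominated by the second moment of the remaining features. That second moment has the same nonzero spectrum as the kernel $\sum_{p\ge1}c_p(u\cdot u')^p$ acting on $L^2(\nu)$. Since $\Sigma_k$ is subadditive,
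\begin{equation}
\lambda_1+\dots+\lambda_k\le\sum_{p\ge1}c_p\,\Sigma_k\big(\E_\nu(uu^T)^{\otimes p}\big)+o(1).
\end{equation}
Nielsen and Kempe \cite{nk} proved that $\Sigma_k$ of a mixture of product density matrices is at most $\Sigma_k$ of either marginal. By Eq.~\eqref{eq:u}, the right side is therefore at most $c_*k/N+o(1)$.

For independent samples $u,u'$, Eq.~\eqref{eq:u} also gives $\E(u\cdot u')^2\le\Sigma_1(\E_\nu uu^T)=o(1)$. The total variance is then $\sum_{p\ge1}c_p[1-\E(u\cdot u')^p]+o(1)=c_*+o(1)$, and the result follows.

\emph{Proof of Result~\ref{r4}.} For $|S|=N$, let $\theta_S$ solve $W_S\theta_S+b_S=0$, and put $s^S=\operatorname{sgn}(W\theta_S+b)$. This vector vanishes exactly on $S$. Now let $x=\beta(W\theta+b)$. Under the probability density $2^{-N}a_S$, the vector $h_S$ is uniform on $(-1,1)^N$. For $j\notin S$, $x_j$ equals $\beta(w_j\cdot\theta_S+b_j)$ plus a fixed linear function of $x_S$, so $h_j\to s_j^S$.

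The regions on which $\{j:|x_j|<\sqrt\beta\}=S$ are disjoint, and each carries asymptotically all the mass of its own $a_S$. Since $a_S\le\rho\le\sum_{S'}a_{S'}$, it follows that $\int(\sum_Sa_S-\rho)\,d\theta\to0$. In the limit, then, $S$ is uniformly random, $h_S$ is uniform, and $h_j=s_j^S$ for $j\notin S$.

Each set $Q$ of $N+2$ units has a linear relation $\sum_{i\in Q}c_i(w_i,b_i)=0$, with all $c_i\ne0$. Let $\varepsilon_Q$ be its vector of signs, extended by zero. Evaluating the relation at $\theta_S$ for $S=Q\setminus\{i,j\}$ gives $s_i^Ss_j^S=-\varepsilon_{Q,i}\varepsilon_{Q,j}$. For a unit vector $a$, we group the off-diagonal terms of the following sum by $Q$:
\begin{align}
\sum_S(a\cdot s^S)^2&=\binom{n-1}N+\sum_Q\Big[\sum_{i\in Q}a_i^2-(a\cdot\varepsilon_Q)^2\Big]\nonumber\\
&=\binom n{N+1}-\sum_Q(a\cdot\varepsilon_Q)^2 .\label{eq:exact}
\end{align}
The uniform coordinates add $N/3n$ to the second moment, so
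\begin{equation}
\E(a\cdot h)^2\le m:=\frac{n-N}{N+1}+\frac N{3n}.
\end{equation}
Thus $\lambda_1\le m$ and $|\E h|^2\le m$. Since $\E|h|^2=n-2N/3\ge(N+1)m$, we obtain $T_0^2\ge Nm$, and hence $F_k\le k/N$.

For the Vandermonde weights, the signs $\varepsilon_Q$ alternate along $Q$. Divide the units into $k+1$ consecutive blocks, each of size at least $n/[2(k+1)]$, and let $a$ be constant on blocks. Each block contributes zero or plus or minus its value to $a\cdot\varepsilon_Q$, so $(a\cdot\varepsilon_Q)^2\le2(k+1)^2/n$. By Eq.~\eqref{eq:exact}, $\E(a\cdot h)^2$ is then at least the right side of Eq.~\eqref{eq:sharp}. The block-constant vectors orthogonal to $\E h$ form a space of dimension at least $k$, so the min-max principle proves Eq.~\eqref{eq:sharp}. The final assertion follows from $T_0^2\le n$.

\end{document}
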